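\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hu}{\mathcal H}
\newcommand{\EO}{\mathscr E_\Omega}
\newcommand{\nor}[2]{\Vert #1\Vert_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Critical waves outside two convex obstacles]{A direct proof of scattering for critical nonlinear waves outside two strictly convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

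\begin{abstract}
We give a short proof of the theorem of Lafontaine and Laurent on the defocusing quintic wave equation outside two strictly convex obstacles of $\R^3$: all finite energy solutions scatter, with a Strichartz norm bounded in terms of the energy.

Given the Cauchy theory and the linear Strichartz estimates, the proof consists of multiplier identities and one pigeonhole argument. It uses no profile decomposition, no microlocal analysis and no induction on the energy, and it does not rely on scattering in the free space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Theta_1,\Theta_2\subset\R^3$ be disjoint compact convex sets whose boundaries are smooth with positive principal curvatures, and let $\Omega:=\R^3\setminus(\Theta_1\cup\Theta_2)$. This paper concerns the real solutions of
\begin{equation}\label{eq:NLW}\tag{NLW$_\Omega$}
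\begin{cases}
\partial_t^2u-\Delta u+u^5=0\text{ in }\Omega,\\
u=0\text{ on }\partial\Omega,\\
\vec u(0)\in\Hu:=\dot H^1_0(\Omega)\times L^2(\Omega),
\end{cases}
\end{equation}
with $\vec u:=(u,\partial_tu)$. Their energy
\[
\EO(\vec u):=\int_\Omega e\,dx,\qquad e:=\frac12|\partial_tu|^2+\frac12|\nabla u|^2+\frac16u^6,
\]
does not depend on time.

Without obstacles, solutions are global by the works of Struwe \cite{Struwe}, Grillakis \cite{Grillakis} and Shatah and Struwe \cite{ShSt}. The same is true outside a convex obstacle by Smith and Sogge \cite{SS}, and in general domains by Burq, Lebeau and Planchon \cite{BLP}. A global solution \emph{scatters} if there are solutions $u_\pm$ of the linear Dirichlet wave equation in $\Omega$ such that
\[
\nor{\vec u(t)-\vec u_\pm(t)}{\Hu}\to0\quad\text{as }t\to\pm\infty.
\]
In $\R^3$, scattering is due to Bahouri and Shatah \cite{BS} and Bahouri and G\'erard \cite{BG}, and space-time bounds depending only on the energy were obtained in \cite{BG}, by Nakanishi \cite{Nakanishi} and by Tao \cite{Tao}. Blair, Smith and Sogge \cite{BSS} proved scattering outside star-shaped obstacles. The domain $\Omega$ is harder to handle because it traps a ray, namely the shortest segment from $\Theta_1$ to $\Theta_2$. We call the line containing this segment the \emph{axis}. Lafontaine and Laurent \cite{LL} treated this geometry under the following condition, which holds for two balls.

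\begin{assum}\label{ass:normal}
The axis is orthogonal to $\partial\Omega$ at every point where they meet.
\end{assum}

Our purpose is to give a simpler proof of their result \cite[Theorem 1.2]{LL}.

\begin{thm}\label{th:main}
Under Assumption \ref{ass:normal}, every solution of \eqref{eq:NLW} scatters. In addition, for each $R_0>0$ there is $C(R_0)>0$ such that all solutions with $\EO(\vec u(0))\le R_0$ satisfy
\begin{equation}\label{eq:main}
\nor{u}{L^5(\R,L^{10}(\Omega))}\le C(R_0).
\end{equation}
\end{thm}

The proof in \cite{LL} follows the concentration-compactness/rigidity method of Kenig and Merle \cite{KM}. It builds linear and nonlinear profile decompositions in infinite time, extending \cite{BG,GG}. This requires the propagation of semiclassical measures up to the boundary, a study of the billiard flow, comparisons with the free flow in several regimes, and the nonlinear theory in $\R^3$. None of these appears below. We estimate the solution directly, and the only substantial results we quote are two that \cite{LL} quotes as well: global existence \cite{SS,BLP} and the linear Strichartz estimates \cite{LafW}. The second result of \cite{LL}, a conditional theorem for general weakly trapping domains, is neither used nor reproved here.

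The argument has three steps. The first deals with the trapped ray. A Morawetz estimate cannot control the derivative along this ray, but it does control the two \emph{transverse} derivatives in $L^2_{t,x}$, both near the obstacles and on their boundary. These derivatives solve the linearized equation, so by duality they are controlled at each fixed time too. By the anisotropic Sobolev inequality, this is enough to make the $L^6$ norm small near the obstacles, however much energy is trapped there.

The second step uses the dilation identity. If at some time there is little energy in a wide annulus $\{a<|x-y|<b\}$, then a time $T$ later, with $a\ll T\le b/4$, there is little potential energy in $B(y,b-T)$. The obstacles produce an error which is integrable in time.

The third step is a count. If the Strichartz norm is very large, there is a time $t_*$ from which concentrations of potential energy are seen at many well separated time scales. By the second step, each of these scales must occur as the distance $|x-y|$ for a definite proportion of the pairs $(x,y)$, both points being distributed according to the energy density at time $t_*$. This can only happen for a bounded number of scales.

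Let us indicate the origin of the tools. The weight $|x-c|+|x+c|$ is due to Lafontaine \cite{LafP,LafW}, and the sign of its normal derivative under Assumption \ref{ass:normal} is \cite[Lemma 7.5]{LL}. We prove a quantitative form of this sign condition and average over $c$. The duality argument is the transposition method for $L^2$ Dirichlet data of Lasiecka, Lions and Triggiani \cite{LLT}. The second step is a variant of the light cone computation of \cite{Struwe,Grillakis,ShSt,BS}. In it, the boundary term is estimated at small scales by the trace bound, as in \cite{BLP}, and errors at large scales are absorbed by a local energy estimate, as in Looi and Tohaneanu \cite{LT}. Extracting concentration from a Strichartz norm and selecting nested time intervals go back to Bourgain \cite{Bourgain}; see \cite{Nakanishi,Tao} for waves. Finally, averaging the center of a multiplier against a conserved density is the idea behind interaction Morawetz estimates \cite{CKSTT}; see \cite{DL} for the quintic wave equation. The points which appear to be new are the fixed-time use of transverse derivatives (Proposition \ref{prop:fixed}) and the count of Section \ref{sec:count}, which replaces induction on the energy.

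\subsection*{Structure of the paper}
Section \ref{sec:preli} fixes the notations, states the quoted results and reduces the problem to smooth solutions. The three steps above occupy Sections \ref{sec:local}, \ref{sec:gap} and \ref{sec:count}, the last of which proves Theorem \ref{th:main}. Section \ref{sec:geo} contains the elementary inequality through which Assumption \ref{ass:normal} is used.

\section{Preliminaries}\label{sec:preli}

\subsection{Notations}

\subsubsection*{Geometry}
\begin{itemize}
\item The axis is $\R\omega$, with $\omega:=(1,0,0)$. For $\xi\in\R^3$ we write $\xi':=\xi-\xi_1\omega$, and $\nabla'u:=(\nabla u)'$.
\item $\nu$ is the unit normal to $\partial\Omega$ pointing into $\Omega$.
\item $B_R:=B(0,R)$ and $\Sigma:=\{4\le|x|\le5\}$. We fix $\beta\in C_c^\infty(B_5,[0,1])$ equal to $1$ on $B_4$.
\end{itemize}
Lemma \ref{lem:geo} gives $x'\cdot\nu\ge c(|x'|^2+|\nu'|^2)$ on $\partial\Omega$. Dilating $\Omega$ by a factor $\lambda$ turns the right-hand side into $c(\lambda^{-1}|x'|^2+\lambda|\nu'|^2)$. The change $u\mapsto\lambda^{-1/2}u(t/\lambda,x/\lambda)$ preserves the equation, the energy and the norm in \eqref{eq:main}. Taking $\lambda$ small, we may therefore assume that, for some $c_0>0$,
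\begin{equation}\label{eq:geo}
\Theta_1\cup\Theta_2\subset B_{1/2},\qquad x'\cdot\nu\ge2|x'|^2+c_0|\nu'|^2\quad\text{on }\partial\Omega.
\end{equation}

\subsubsection*{Functions}
\begin{itemize}
\item $\Box:=\partial_t^2-\Delta$. Functions on $\Omega$ are extended by zero to $\R^3$, and their values on $\partial\Omega$ are taken from the side of $\Omega$.
\item For a solution $u$ and an interval $I$,
\[
N(I):=\int_I\nor{u(t)}{L^{10}}^5\,dt=\nor{u^5}{L^1(I,L^2)},\qquad \Lambda:=\sup_{|I|\le1}N(I)\in[0,+\infty].
\]
\item The effect of the obstacles is measured, at small and large scales respectively, by
\[
g_0(t):=\int_{\partial\Omega}|\partial_\nu u|^2,\qquad
g_1(t):=\int_{B_6}|\nabla'u|^2+\int_{\partial\Omega}|\nabla'u|^2+\int_\Sigma(e+u^2).
\]
\end{itemize}

\subsection{Cauchy theory}
We quote the two following results.

\begin{thm}[Global existence, {\cite{SS}, \cite[Theorem 1 and Remark 4]{BLP}}]
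For all data in $\Hu$, \eqref{eq:NLW} has a unique solution with $\vec u\in C(\R,\Hu)$ and $u\in L^5_{\rm loc}(\R,L^{10})$, and its energy is conserved. For data in $C_c^\infty(\Omega)^2$, it belongs to $C^\infty(\R\times\overline\Omega)$ and has bounded support on bounded time intervals.
\end{thm}

\begin{thm}[Linear Strichartz estimate, {\cite[Theorem 1]{LafW}}]
The solutions of $\Box v=0$ in $\Omega$ with Dirichlet condition satisfy $\nor{v}{L^4(\R,L^{12})}\le C\nor{\vec v(0)}{\Hu}$.
\end{thm}

By Duhamel's formula and Minkowski's inequality, solutions of \eqref{eq:NLW} thus satisfy, on any interval,
\begin{equation}\label{eq:str}
\nor{u}{L^4(I,L^{12})}\le C\big(\EO(\vec u)^{1/2}+N(I)\big).
\end{equation}
Next, let $\vec f\in C(I,\Hu)$ satisfy $|\Box f|\le W|f|$ in $I\times\Omega$, with $W\in L^1(I,L^3)$. Then $\nor{\Box f}{L^2}\le C\nor{W}{L^3}\nor{\nabla f}{L^2}$, and the energy inequality and Gronwall's lemma give, for $t_0\in I$,
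\begin{equation}\label{eq:gron}
\nor{\vec f\,}{L^\infty(I,\Hu)}+\nor{\Box f}{L^1(I,L^2)}\le C\exp\big(C\nor{W}{L^1(I,L^3)}\big)\nor{\vec f(t_0)}{\Hu}.
\end{equation}

\begin{lem}\label{lem:reduc}
It is enough to prove \eqref{eq:main} for data in $C_c^\infty(\Omega)^2$.
\end{lem}

\begin{proof}
Approximate $\vec u(0)$ in $\Hu$ by such data, of energy at most $R_0+1$. The corresponding solutions $u_n$ are bounded in $L^5(\R,L^{10})$, hence in $L^4(\R,L^{12})$ by \eqref{eq:str}. Apply \eqref{eq:gron} on compact intervals to $f=u_n-u$ and $W=5(u_n^4+u^4)$. It shows that $u_n(t)\to u(t)$ in $\dot H^1$ for every $t$, so \eqref{eq:main} for $u$ follows from Fatou's lemma. Then $u^5\in L^1(\R,L^2)$. If $S(t)$ denotes the linear group, which is unitary on $\Hu$, the derivative of $S(-t)\vec u(t)$ is $S(-t)(0,-u^5)$, which is integrable. Hence $S(-t)\vec u(t)$ has limits as $t\to\pm\infty$, and $u$ scatters.
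\end{proof}

\emph{From now on, $u$ is a solution with data in $C_c^\infty(\Omega)^2$ and energy at most $R_0$.} Constants implicit in $\lesssim$ depend only on $\Omega$ and $R_0$. Those in $\lesssim_\Lambda$ may also depend on an upper bound for $\Lambda$. By Hardy's inequality,
\begin{equation}\label{eq:hardy}
\int\frac{u(t,x)^2}{|x-y|^2}\,dx\lesssim1\qquad\text{for all }t\in\R,\ y\in\R^3.
\end{equation}

\subsection{Energy and momentum identities}
We use finite speed of propagation in the following form: for any open set $U\subsetneq\R^3$,
\begin{equation}\label{eq:speed}
\int_{\dist(x,U^c)>|t-t_0|}e(t,x)\,dx\le\int_Ue(t_0,x)\,dx.
\end{equation}
Indeed, $\partial_te=\dv(\partial_tu\nabla u)$, where the flux vanishes on $\partial\Omega$ and is bounded by $e$. Hence $\int\theta(\dist(x,U^c)-|t-t_0|)\,e\,dx$ is non-increasing in $|t-t_0|$ for any smooth non-decreasing $\theta$, and we let $\theta$ tend to $\mathbf 1_{(0,\infty)}$.

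Let now $f$ be smooth on $I\times\overline\Omega$ and vanish on $\partial\Omega$ and for large $|x|$. For a smooth vector field $X(x)$ and a smooth function $q(x)$, integration by parts gives the classical identity
\begin{multline}\label{eq:mom}
-\frac{d}{dt}\int_\Omega\partial_tf\,(X\cdot\nabla f+qf)
=\int_\Omega\sum_{i,j}\partial_iX_j\,\partial_if\,\partial_jf
+\int_\Omega\Big(\frac12\dv X-q\Big)\big(|\partial_tf|^2-|\nabla f|^2\big)\\
-\frac12\int_\Omega f^2\Delta q-\int_\Omega\Box f\,(X\cdot\nabla f+qf)
+\frac12\int_{\partial\Omega}(X\cdot\nu)|\partial_\nu f|^2 .
\end{multline}
For $f=u$, one more integration by parts shows that
\[
-\int_\Omega\Box u\,(X\cdot\nabla u+qu)=\int_\Omega\Big(q-\frac16\dv X\Big)u^6.
\]
Take $q=0$ and $X$ compactly supported, equal to $\nu$ on $\partial\Omega$, and integrate in time. We obtain the usual trace bounds \cite{LLT,BLP}: if $|I|\le1$,
\begin{equation}\label{eq:trace}
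\nor{\partial_\nu f}{L^2(I\times\partial\Omega)}\lesssim\nor{\vec f\,}{L^\infty(I,\Hu)}+\nor{\Box f}{L^1(I,L^2)},
\qquad \int_Ig_0\,dt\lesssim1.
\end{equation}

\section{Estimates near the obstacles}\label{sec:local}

This section proves two estimates. The first is a Morawetz estimate, global in time.

\begin{prop}[Integrated estimate]\label{prop:mor}
We have $\int_\R g_1\,dt\lesssim1$.
\end{prop}

The second shows that $g_1$ controls the potential energy near the obstacles at every time.

\begin{prop}[Fixed-time estimate]\label{prop:fixed}
If $\Lambda<\infty$, then for all $T\in\R$,
\[
\nor{\beta u(T)}{L^6}^3+\nor{u(T)}{L^2(\Sigma)}^2\lesssim_\Lambda\int_{T-1}^Tg_1\,dt.
\]
\end{prop}

\subsection{The integrated estimate}

\begin{proof}[Proof of Proposition \ref{prop:mor}]
For $s\in[1,7]$, let
\[
\chi_s:=|x-s\omega|+|x+s\omega|,\qquad q_s:=\frac12\Delta\chi_s=\frac1{|x-s\omega|}+\frac1{|x+s\omega|}.
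\]

\textbf{The boundary term.} Let $x\in\partial\Omega$, so that $|x|\le s/2$. We have $\nabla'\chi_s=q_sx'$ and $q_s\ge1/s$. Moreover, $\partial_1\chi_s$ is the difference of the two numbers $\big(1+|x'|^2/(s\pm x_1)^2\big)^{-1/2}$, which both lie in $[1-2|x'|^2/s^2,1]$. By \eqref{eq:geo},
\[
\partial_\nu\chi_s\ge\frac{2|x'|^2+c_0|\nu'|^2}{s}-\frac{2|x'|^2}{s^2}\ge\frac{c_0}7|\nu'|^2.
\]
Since $\nabla'u=\nu'\partial_\nu u$ on $\partial\Omega$, it follows that $\partial_\nu\chi_s\,|\partial_\nu u|^2\gtrsim|\nabla'u|^2$ there.

Apply \eqref{eq:mom} to $u$ with $X=\nabla\chi_s$ and $q=q_s$. The singularities at $\pm s\omega\in\Omega$ are harmless: as $u$ is smooth, one can replace $|\cdot|$ by $(|\cdot|^2+\epsilon^2)^{1/2}$ in $\chi_s$ and let $\epsilon\to0$. On the right-hand side, the second term vanishes, the third is $2\pi\sum_\pm u(t,\pm s\omega)^2\ge0$, and the fourth is $\frac23\int q_su^6$. The integral on the left-hand side is bounded, by \eqref{eq:hardy}. Integrating in $t$ and in $s$, we find
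\begin{equation}\label{eq:mor1}
\int_\R\Big(\int_{B_6}\big(H(x,\nabla u)+u^6\big)+\int_{\partial\Omega}|\nabla'u|^2\Big)dt\lesssim1,
\end{equation}
where
\[
H(x,\xi):=\int_1^7D^2\chi_s(x)\xi\cdot\xi\,ds=\int_{1\le|s|\le7}\frac{|(x-s\omega)\times\xi|^2}{|x-s\omega|^3}\,ds.
\]

\textbf{Lower bounds for $H$.} For $x\in B_6$, the denominator is at most $13^3$. When the numerator is expanded, the term which is odd in $s$ integrates to zero, so $H\gtrsim|x\times\xi|^2+|\xi'|^2$. As $|x'||\xi_1|=|x\times(\xi-\xi')|\le|x\times\xi|+6|\xi'|$, we get
\begin{equation}\label{eq:H1}
H(x,\xi)\gtrsim|\xi'|^2+|x'|^2\xi_1^2\qquad\text{for }x\in B_6.
\end{equation}
If $2\le|x_1|\le6$ and $0<\rho:=|x'|\le1$, we keep only the values $s=x_1+\tau$ with $|\tau|\le\rho$. Using $|x'\times\xi|\ge\rho|\xi_1|$, this gives
\begin{equation}\label{eq:H2}
H(x,\xi)\gtrsim\rho^{-3}\int_{-\rho}^\rho|(x'-\tau\omega)\times\xi|^2\,d\tau
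=\frac{2|x'\times\xi|^2}{\rho^2}+\frac23|\xi'|^2\ge\frac23|\xi|^2.
\end{equation}
By \eqref{eq:mor1} and \eqref{eq:H1}, the first two terms of $g_1$ have bounded integrals.

\textbf{The shell $\Sigma$.} Let $G:=B_6\setminus\{|x_1|\le2,\ |x'|\le\rho_0\}$, with $\rho_0\in(0,1)$ so small that $G$ meets the interior of $\Theta_1$. This is a connected Lipschitz domain containing $\{3<|x|<6\}$. By \eqref{eq:H1} and \eqref{eq:H2}, $H\gtrsim|\xi|^2$ almost everywhere in $G$. Since $u(t)\in H^1(G)$ vanishes on a fixed open subset of $G$, Poincar\'e's inequality and \eqref{eq:mor1} yield
\[
\int_\R\int_G\big(|\nabla u|^2+u^2+u^6\big)\lesssim1.
\]
It remains to estimate $\partial_tu$ on $\Sigma$. In \eqref{eq:mom}, take $X=0$ and $q\in C_c^\infty(G,[0,1])$ equal to $1$ on $\Sigma$. For any $t_1<t_2$,
\[
\int_{t_1}^{t_2}\!\!\int q|\partial_tu|^2=\Big[\int qu\,\partial_tu\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int\Big(q|\nabla u|^2+qu^6-\frac12u^2\Delta q\Big)\lesssim1.\qedhere
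\]
\end{proof}

\subsection{The fixed-time estimate}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
We may take $T=1$. Let $\gamma:=\int_0^1g_1\,dt$. As $g_1$ controls both $u$ and $\partial_tu$ on $\Sigma$, the formula $u(1)=\int_0^1(u+t\partial_tu)\,dt$ gives
\begin{equation}\label{eq:shell}
\nor{u(1)}{L^2(\Sigma)}^2\lesssim\gamma.
\end{equation}

Let $v:=\partial_ju$ with $j\in\{2,3\}$, so that $(\Box+5u^4)v=0$ in $\Omega$. Given $\psi\in C_c^\infty(\Omega\cap B_5)$ with $\nor{\psi}{L^2}=1$, let $f$ solve
\[
(\Box+5u^4)f=0\text{ in }\Omega,\qquad f=0\text{ on }\partial\Omega,\qquad\vec f(1)=(0,\psi).
\]
It is smooth, and supported in $B_6$ for $t\in[0,1]$. By \eqref{eq:str}, $\nor{u^4}{L^1([0,1],L^3)}\lesssim_\Lambda1$. Hence \eqref{eq:gron}, \eqref{eq:trace} and Poincar\'e's inequality in $B_6$ give
\[
\sup_{0\le t\le1}\big(\nor{f}{L^2}+\nor{\partial_tf}{L^2}\big)+\nor{\partial_\nu f}{L^2([0,1]\times\partial\Omega)}\lesssim_\Lambda1.
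\]
The function $t^2f$ has zero Cauchy data at $t=0$, has Cauchy data $(0,\psi)$ at $t=1$, and satisfies $(\Box+5u^4)(t^2f)=4t\partial_tf+2f$. Green's formula for $v$ and $t^2f$ therefore reads
\[
\int_\Omega v(1)\psi=\int_0^1\!\!\int_{\Omega\cap B_6}v\,(4t\partial_tf+2f)-\int_0^1\!\!\int_{\partial\Omega}t^2v\,\partial_\nu f .
\]
By the Cauchy--Schwarz inequality and the definition of $g_1$, the right-hand side is $\lesssim_\Lambda\gamma^{1/2}$. Taking the supremum over $\psi$, we obtain $\nor{\nabla'u(1)}{L^2(B_5)}^2\lesssim_\Lambda\gamma$. Since $\nabla\beta$ is supported in $\Sigma$, this and \eqref{eq:shell} show that $h:=\beta u(1)\in H^1(\R^3)$ satisfies
\[
\nor{\nabla'h}{L^2}^2\lesssim_\Lambda\gamma,\qquad\text{while}\quad\nor{\partial_1h}{L^2}\lesssim1.
\]
We conclude with the inequality
\[
\nor{h}{L^6}^3\le C\nor{\partial_1h}{L^2}\nor{\partial_2h}{L^2}\nor{\partial_3h}{L^2},
\]
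which follows from Sobolev's inequality by rescaling each coordinate separately.
\end{proof}

\section{Decay of the potential energy}\label{sec:gap}

We now show that a wide annulus with little energy forces the potential energy inside it to decay. Case (i) below will serve at small scales, and case (ii) at large scales.

\begin{prop}\label{prop:gap}
Let $y\in\R^3$, $0<\delta\le\frac12$ and $0<a/\delta\le T\le b/4$. Consider either of the two cases
\[
\text{\rm(i)}\quad g=g_0;\qquad\qquad\text{\rm(ii)}\quad g=g_1,\quad a\ge1,\quad\Lambda<\infty.
\]
If
\begin{equation}\label{eq:gap}
\int_{a<|x-y|<b}e(0,x)\,dx+\int_a^Tg\,dt\le\delta,
\end{equation}
then
\[
\int_{B(y,b-T)}u(T,x)^6\,dx\le C_1\delta^{1/3}.
\]
The constant $C_1$ depends only on $\Omega$, $R_0$ and, in case {\rm(ii)}, on an upper bound for $\Lambda$.
\end{prop}

\begin{proof}
In this proof, implicit constants have the same dependence as $C_1$. Let $z:=x-y$, $r:=|z|$ and $s:=t+a$; for $0\le t\le T$, we have $s<2T$ and $b-t\ge3T$. By \eqref{eq:speed} and \eqref{eq:gap}, and then by H\"older's inequality,
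\begin{equation}\label{eq:ext}
\int_{s<r<b-t}e\le\delta,\qquad\int_{2T\le r<3T}\Big(e+\frac{u^2}{T^2}\Big)\lesssim\delta^{1/3},\qquad0\le t\le T.
\end{equation}
In case (ii), $[T-1,T]\subset[a,T]$, so Proposition \ref{prop:fixed} also gives
\begin{equation}\label{eq:near}
\nor{\beta u(T)}{L^6}^3+\nor{u(T)}{L^2(\Sigma)}^2\lesssim\delta.
\end{equation}
Let $\phi\in C_c^\infty(B(y,3T),[0,1])$ be equal to $1$ on $B(y,2T)$, with $|\nabla\phi|\lesssim1/T$, and set
\[
w:=\phi\quad\text{in case (i)},\qquad w:=(1-\beta)\phi\quad\text{in case (ii)}.
\]
In view of \eqref{eq:ext}, \eqref{eq:near} and $1\lesssim\beta^6+(1-\beta)$, it suffices to show that $\int wu(T)^6\lesssim\delta^{1/3}$.

Multiplying the equation by $s\partial_tu+z\cdot\nabla u+u$ gives the dilation identity
\begin{equation}\label{eq:dil}
\partial_tQ-\dv P=-\frac13u^6,
\end{equation}
where, with $V:=\nabla u+uz/r^2$,
\[
Q:=se+\partial_tu\,(z\cdot V),\qquad
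P:=(s\partial_tu+z\cdot V)\nabla u+\Big(\frac{|\partial_tu|^2-|\nabla u|^2}2-\frac{u^6}6\Big)z.
\]
By \eqref{eq:hardy}, $\nor{V}{L^2}\lesssim1$. Together with \eqref{eq:ext}, this yields
\begin{equation}\label{eq:out}
\int_{r>s}w\,|\partial_tu\,(z\cdot V)|\lesssim T\delta^{1/2},\qquad0\le t\le T.
\end{equation}

\textbf{The time $t=a$.} Here $s=2a$. Using $|z|\le2a$ in the region $r\le s$ and \eqref{eq:out} elsewhere,
\begin{equation}\label{eq:bottom}
\int wQ(a)\lesssim a+T\delta^{1/2}\lesssim T\delta^{1/2}.
\end{equation}

\textbf{From $t=a$ to $t=T$.} On $\partial\Omega$, we have $P\cdot\nu=\frac12(z\cdot\nu)|\partial_\nu u|^2$. On the support of $w$, we have $r\le3T$ and $|P|\lesssim T(e+u^2/T^2)$. Integrating \eqref{eq:dil} against $w$, we get
\begin{equation}\label{eq:flux}
\int wQ(T)-\int wQ(a)\lesssim T\int_a^T\!\!\int|\nabla w|\Big(e+\frac{u^2}{T^2}\Big)+T\int_a^T\!\!\int_{\partial\Omega}w|\partial_\nu u|^2\lesssim T\delta^{1/3}.
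\end{equation}
Let us justify the last inequality. The contribution of $\nabla\phi$ is $\lesssim T\delta^{1/3}$ by \eqref{eq:ext}. In case (i), the boundary term is at most $T\int_a^Tg_0\le T\delta$. In case (ii) it vanishes, and as $T\ge1$, the contribution of $\nabla\beta$ is $\lesssim T\int_a^Tg_1\le T\delta$.

\textbf{The time $t=T$.} Where $r\le s$, we have $|\partial_tu\,(z\cdot V)|\le\frac s2(|\partial_tu|^2+|V|^2)$. With \eqref{eq:out}, this gives
\begin{equation}\label{eq:top}
\int wQ(T)\ge\frac s6\int wu^6-\frac s2\int w\big(|V|^2-|\nabla u|^2\big)-CT\delta^{1/2}.
\end{equation}
Now $|V|^2-|\nabla u|^2=\dv(u^2z/r^2)$. The field $u^2z/r^2$ vanishes on $\partial\Omega$ and is $O(1/r)$ near $y$, so we can integrate by parts without boundary terms:
\[
\Big|\int w\big(|V|^2-|\nabla u|^2\big)\Big|\le\int|\nabla w|\frac{u^2}r\lesssim\delta^{1/3}.
\]
Here the contribution of $\nabla\phi$ is again bounded by \eqref{eq:ext}. In case (ii), that of $\nabla\beta$ is $\lesssim\nor{u(T)}{L^2(\Sigma)}\nor{u(T)/r}{L^2}\lesssim\delta^{1/2}$, by \eqref{eq:near} and \eqref{eq:hardy}. Since $T\le s\le2T$ at this time, \eqref{eq:bottom}, \eqref{eq:flux} and \eqref{eq:top} give $\int wu(T)^6\lesssim\delta^{1/3}$.
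\end{proof}

\section{The uniform Strichartz bound}\label{sec:count}

By Lemma \ref{lem:reduc}, Theorem \ref{th:main} follows from the next statement, which is the object of this section.

\begin{prop}\label{prop:count}
For every compact interval $J$, $N(J)\lesssim1$.
\end{prop}

\subsection{Concentration of the potential energy}

\begin{lem}\label{lem:conc}
There is $\eta>0$, depending only on $\Omega$ and $R_0$, with the following property. If $I$ is a compact interval with $N(I)\ge1$, there are $t\in I$ and $x_0\in\R^3$ such that
\[
\int_{B(x_0,|I|)}u(t,x)^6\,dx\ge\eta.
\]
\end{lem}

\begin{proof}
Shrinking $I$, we may assume $N(I)=1$, so that $\nor{u}{L^4(I,L^{12})}\lesssim1$ by \eqref{eq:str}. Tile $\R^3$ with cubes $D$ of side $|I|$, and let $\kappa:=\sup_{t\in I}\sup_D\nor{u(t)}{L^6(D)}$. It suffices to show that $\kappa\gtrsim1$.

Let $\bar u(t)$ be equal on each cube to the mean of $u(t)$ over that cube. Averaging does not increase $L^p$ norms, and $|\bar u|\le|I|^{-1/2}\kappa$. Hence, for $t\in I$,
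\[
\nor{\bar u}{L^{10}}^5\le\nor{\bar u}{L^\infty}^2\nor{\bar u}{L^6}^3\lesssim|I|^{-1}\kappa^2.
\]
On the other hand, $\nor{u-\bar u}{L^6(D)}$ is bounded both by $2\kappa$ and, by the scale invariant Poincar\'e--Sobolev inequality, by $C\nor{\nabla u}{L^2(D)}$. Summing over the cubes gives $\nor{u-\bar u}{L^6}^6\lesssim\kappa^4\nor{\nabla u}{L^2}^2\lesssim\kappa^4$, and therefore
\[
\nor{u-\bar u}{L^{10}}^5\le\nor{u-\bar u}{L^6}\nor{u-\bar u}{L^{12}}^4\lesssim\kappa^{2/3}\nor{u}{L^{12}}^4.
\]
Integrating these two bounds over $I$, we find $1=N(I)\lesssim\kappa^2+\kappa^{2/3}$.
\end{proof}

\subsection{Counting the scales}

\begin{proof}[Proof of Proposition \ref{prop:count}]
We run one argument twice, following the two cases of Proposition \ref{prop:gap}.
\begin{itemize}
\item[(i)] First $|J|\le1$, and we set $g:=g_0$ and $m:=1$. The result in this case is that $\Lambda\lesssim1$.
\item[(ii)] Then $J$ is arbitrary, and knowing that $\Lambda\lesssim1$, we set $g:=g_1$ and $m:=1+\Lambda$.
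\end{itemize}
In both cases $m\lesssim1$, $C_1\lesssim1$, and $\int_Jg\,dt\lesssim1$ by \eqref{eq:trace} or Proposition \ref{prop:mor}. Fix $\delta\in(0,\frac12]$ with $C_1\delta^{1/3}<\eta$ and an integer $M\ge4/\delta$, both depending only on $\Omega$ and $R_0$. Suppose that
\[
N(J)\ge m(2M+3)^K
\]
for an integer $K\ge1$. It suffices to show that $K\lesssim1$.

\textbf{Choice of the scales.} Let $J_0:=J$. For $k=1,\dots,K$, cut $J_{k-1}$ into $2M+3$ consecutive closed intervals on which $N$ takes the same value, and let $J_k$ be a shortest one. Write $\ell_k:=|J_k|$. At least $M+1$ of the other intervals lie on the same side of $J_k$; let $I_k$ be the farthest of these. Then
\[
N(I_k)=N(J_k)\ge m,\qquad\dist(I_k,J_k)\ge M\ell_k.
\]
In case (ii), $N(J_k)>\Lambda$ implies $\ell_k>1$. Fix $t_*\in J_K$, and let $d\mu:=e(t_*,x)\,dx$, a measure of mass at most $R_0$.

Lemma \ref{lem:conc} applied to $I_k\subset J_{k-1}$ provides $t_k\in I_k$ and $x_k\in\R^3$ such that
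\begin{equation}\label{eq:bubble}
\int_{B(x_k,\ell_{k-1})}u(t_k,x)^6\,dx\ge\eta,\qquad M\ell_k\le|t_k-t_*|\le\ell_{k-1}.
\end{equation}
By \eqref{eq:speed}, it follows that
\begin{equation}\label{eq:mass}
\mu\big(B(x_k,2\ell_{k-1})\big)\ge\eta/6.
\end{equation}

\textbf{The cost of one scale.} Let $A_k:=(4\ell_k,4\ell_{k-1})$ and, for $y\in\R^3$,
\[
F_k(y):=\mu\big(\{x:\ |x-y|\in A_k\}\big)+\int_{\{t\in J:\ |t-t_*|\in A_k\}}g\,dt.
\]
We claim that
\begin{equation}\label{eq:cost}
F_k(y)>\delta\qquad\text{for all }y\in B(x_k,2\ell_{k-1}).
\end{equation}
Assume that this fails at some $y$. Let $a:=4\ell_k$, $b:=4\ell_{k-1}$ and $T:=|t_k-t_*|$, so that $a/\delta\le T\le b/4$. Consider the solution $t\mapsto u(t_*\pm t)$, the sign being that of $t_k-t_*$. It satisfies \eqref{eq:gap}, because all times between $t_*$ and $t_k$ belong to $J$. Proposition \ref{prop:gap} gives
\[
\int_{B(y,3\ell_{k-1})}u(t_k,x)^6\,dx\le C_1\delta^{1/3}<\eta.
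\]
As $B(x_k,\ell_{k-1})\subset B(y,3\ell_{k-1})$, this contradicts \eqref{eq:bubble}.

\textbf{Conclusion.} The intervals $A_k$ are disjoint, so $\sum_kF_k(y)\le R_0+\int_Jg\,dt$ for every $y$. We integrate this inequality with respect to $\mu$ and use \eqref{eq:mass} and \eqref{eq:cost}:
\[
\frac{K\delta\eta}6\le\sum_{k=1}^K\int F_k\,d\mu\le R_0\Big(R_0+\int_Jg\,dt\Big)\lesssim1.
\]
Hence $K\lesssim1$. This proves the proposition, and with it Theorem \ref{th:main}.
\end{proof}

\begin{remark}
Without obstacles, $g_0=0$ and the first run applies to every interval $J$. Case (i) of Proposition \ref{prop:gap} and the present section thus also reprove the uniform bound of \cite{BG,Nakanishi,Tao} in $\R^3$.
\end{remark}

\section{A geometric fact}\label{sec:geo}

It remains to prove the inequality which led to the normalization \eqref{eq:geo}.

\begin{lem}\label{lem:geo}
Under Assumption \ref{ass:normal}, there is $c>0$ such that $x'\cdot\nu\ge c\,(|x'|^2+|\nu'|^2)$ on $\partial\Omega$.
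\end{lem}

\begin{proof}
Let $\Theta$ be one of the two obstacles. There is $c_1>0$ such that
\[
(x-p)\cdot\nu(x)\ge c_1|x-p|^2\qquad\text{for all }x,p\in\partial\Theta.
\]
For $p$ close to $x$, this follows from Taylor's formula and the positivity of the curvatures. For the other pairs it follows by compactness, since the tangent plane at $x$ meets $\Theta$ only at $x$.

By Assumption \ref{ass:normal}, the axis crosses $\partial\Theta$ at two points $p_\pm$, with $\nu(p_\pm)=\pm\omega$. The obstacle lies between the tangent planes at these points. Hence, for $x\in\partial\Theta$, the point $x_1\omega$ belongs to the segment $[p_-,p_+]$, and $x'=x-x_1\omega$ is a convex combination of $x-p_-$ and $x-p_+$. With $d:=\min_\pm|x-p_\pm|$, we deduce that $x'\cdot\nu(x)\ge c_1d^2$. Finally, $x'$ and $\nu'$ are Lipschitz functions on $\partial\Theta$ which vanish at $p_\pm$, so $|x'|+|\nu'|\le Cd$.
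\end{proof}

\end{document}
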